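\documentclass[11pt,reqno]{amsproc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}

\title[A Gevrey threshold for Navier-Stokes singularities]{A Gevrey threshold for singularities of the 3D Navier-Stokes equations with an axisymmetric core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The forced Navier-Stokes singularities announced by OpenAI, and their Gevrey refinement by Lei and Ren, grow like $(T-t)^{-1/2-h}$ and are axisymmetric on a collapsing core. Constantin, Ignatova, and Vicol showed that the force in such a construction cannot be real analytic. We prove that the obstruction extends far into the non-quasianalytic range. Suppose that a solution grows at most at this rate, that its force is Gevrey of order $s<\frac34+\frac1{8h}$, and that it is axisymmetric on the core up to an error $\exp(-(T-t)^{-\beta})$ with $\beta>4h$. Then its mean circulation is bounded in the collapsing region. If the mean inflow also obeys a Type~I bound, there is no singularity. In contrast, when the force is analytic only before the singular time, we deduce from the OpenAI construction that no rate of smallness can replace exact symmetry on the core. The proof uses a Carleman inequality to spread approximate symmetry over a region which shrinks faster than the fluid can enter it.
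\end{abstract}
\maketitle

\section{Introduction}

OpenAI~\cite{OAI} has announced a solution of the 3D Navier-Stokes equations which starts from rest, is driven by a $C^\infty$ force, and becomes unbounded at a finite time $T$. Its velocity is of size $(T-t)^{-1/2-h}$ with $0<h<1/100$, and it is exactly axisymmetric on a ball of radius $c\sqrt{T-t}$. On this ball the circulation $ru_\theta$ grows like $(T-t)^{-h}$. The maximum principle forbids such growth in an axisymmetric flow. It is caused by non-axisymmetric pulses outside the core, which the force seeds.

How regular can such a force be? Constantin, Ignatova, and Vicol~\cite{CIV} proved that it cannot be real analytic. Lei and Ren~\cite{LR} have since constructed a singularity of the same kind whose force is Gevrey of some finite order. The argument of~\cite{CIV} gives no information on that order. It rests on the identity theorem, whereas every Gevrey class of order $s>1$ contains cutoff functions. Here we prove a lower bound for the order which is proportional to $1/h$.

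\subsection{Problem setup}

We put the putative singularity at $(0,0)$, and write $B(\rho)=\{|x|<\rho\}$, $\QQ=B(1)\times(-1,0)$, and $\tau=-t$. Throughout, $(u,\pi)$ is a smooth solution on $\QQ$ of
\begin{equation}\label{eq:ns}
\p_tu+u\cdot\nabla u-\Delta u+\nabla\pi=f,\qquad \div u=0,
\end{equation}
with $u\in L^\infty_tL^2_x(\QQ)$ and $f\in C^\infty(\overline\QQ)$. We fix $0<h<1/2$ and assume that
\begin{equation}\label{eq:rate}
|u(x,t)|\le C_*M(t)\quad\text{on }\QQ,\qquad M(t):=\tau^{-1/2-h}.
\end{equation}
The point $(0,0)$ is \emph{regular} if $u$ is bounded on $B(\rho)\times(-\rho^2,0)$ for some $\rho>0$. We write $f\in G^s$ if $|\p_{x,t}^\alpha f|\le C^{|\alpha|+1}(|\alpha|!)^s$ on $\QQ$, for some $C$ and all multi-indices $\alpha$.

\subsection{Notation}

We use cylindrical coordinates $(r,\theta,z)$. Let $\mathscr R_\vartheta$ denote the action on vector fields of the rotation by $\vartheta$ about the $z$-axis. Following~\cite{CIV}, we set
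\[
\PP=\frac1{2\pi}\int_0^{2\pi}\mathscr R_\vartheta\,d\vartheta,\qquad v=\PP u,\qquad w=u-v.
\]
The vorticity is $\omega=\curl u$, and the mean circulation is $\Gamma=rv_\theta$. The asymmetry of the force is measured by
\[
g=\curl(f-\PP f).
\]
A \emph{cusp} is a set of the form
\[
\{(x,t)\colon |x|\le\tau^\kappa,\ t_1<t<0\},\qquad 0<\kappa<\tfrac12-h .
\]
By~\eqref{eq:rate}, a fluid particle travels a distance $O(\tau^{1/2-h})$ between the times $-\tau$ and $0$. This is much less than the radius of a cusp. Constants $C$ and $c>0$ may depend on the solution and on the exponents, but not on time.

\subsection{Main result}

\begin{theorem}[{\bf Regularity under Gevrey forcing}]\label{thm:main}
Assume~\eqref{eq:rate}, and let $f\in G^s$ with
\begin{equation}\label{eq:s}
1\le s<\frac34+\frac1{8h}.
\end{equation}
Suppose that there are $A\ge1$ and $\beta>4h$ such that, for all small $\tau$,
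\begin{equation}\label{eq:core}
|w(\cdot,t)|\le\exp(-\tau^{-\beta})\quad\text{on }B(\tau^A).
\end{equation}
Then the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item The mean circulation $\Gamma$ is bounded in a cusp.
\item If in addition
\begin{equation}\label{eq:inflow}
v_r\ge-C_*\tau^{-1/2}\quad\text{on }\QQ,
\end{equation}
then $(0,0)$ is a regular point.
\end{enumerate}
\end{theorem}

\begin{remark}
We compare Theorem~\ref{thm:main} with~\cite[Theorem~1.1]{CIV} and with the constructions.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Analyticity is relaxed to~\eqref{eq:s}, and exact symmetry on the core to~\eqref{eq:core}. The anisotropic bounds on two derivatives of $v$ are replaced by~\eqref{eq:inflow}. In exchange, \eqref{eq:rate} bounds the full velocity, the core has polynomial size, and the force is controlled uniformly up to $t=0$. Thus neither theorem contains the other.
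\item For solutions which obey~\eqref{eq:rate}, the theorem forces $s>13$ in the setting of~\cite{OAI} and $s>50$ in that of~\cite{LR}; see Appendix~\ref{app}. The estimates of~\cite[Section~1.2]{LR} give an order of the form $C/(\nu h)$, where $\nu$ is a small auxiliary parameter. We do not claim that the constant $1/8$ is optimal.
\item We do not settle the regularity problem for axisymmetric flows, which is why~\eqref{eq:inflow} appears. Nor do we exclude unforced singularities whose asymmetry on the core is only algebraically small.
\end{enumerate}
\end{remark}

In~\cite{CIV} the force is bounded in $C^2_x$ and satisfies
\begin{equation}\label{eq:analytic}
\sup_{t\in J}\|\p_x^\alpha f(\cdot,t)\|_{L^\infty}\le C_J^{|\alpha|+1}|\alpha|!\qquad\text{for every compact }J\subset(-1,0),
\end{equation}
locally in space. It is left open in~\cite[Section~2.3]{CIV} whether exact vanishing of $w$ on the core can then be weakened to an algebraic rate. The following elementary result shows that, if the construction of~\cite{OAI} is correct, no rate suffices. Some uniformity of the force up to $t=0$ is therefore needed in Theorem~\ref{thm:main}.

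\begin{theorem}[{\bf Analyticity before the singular time}]\label{thm:soft}
Let $(u,\pi)$ be a smooth solution of~\eqref{eq:ns} on $\RR^3\times[-1,0)$, supported in a fixed compact set, with $f$ smooth up to $t=0$. Let $\eps(t)>0$ be continuous on $[-1,0)$. There is a smooth solution $(\tilde u,\tilde\pi)$, whose force is smooth up to $t=0$ and satisfies~\eqref{eq:analytic}, such that
\[
\|(\tilde u-u)(t)\|_{H^4}+\|(\tilde\pi-\pi)(t)\|_{H^4}\le\eps(t).
\]
\end{theorem}

\subsection{From Gevrey forcing to an axisymmetric problem in a cusp}

Under the hypotheses of Theorem~\ref{thm:main} the solution need not be axisymmetric on any open set. We show instead that its asymmetry is negligible in a cusp.

\begin{proposition}[{\bf Propagation of approximate symmetry}]\label{prop:spread}
Assume~\eqref{eq:rate}. Let $0<\kappa<\frac12-h$ and $\beta>1+2h-2\kappa$. Suppose that, for all small $\tau$, we have~\eqref{eq:core} and
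\begin{equation}\label{eq:g}
|g(\cdot,t)|\le\exp(-\tau^{-\beta})\quad\text{on }B(\tau^\kappa).
\end{equation}
Then, for some $t_1<0$,
\begin{equation}\label{eq:neg}
\int_{t_1}^0\|w(\cdot,t)\|_{C^3(B(\tau^\kappa/4))}^2\,dt<\infty .
\end{equation}
\end{proposition}

The exponents have a simple origin. In the presence of a drift of size $M$, a Carleman inequality carries smallness across a distance $R$ at a cost of roughly $\exp(M^2R^2)$. We need $R$ to exceed the transport distance $M\tau$, so the cost is about $\exp(M^4\tau^2)=\exp(\tau^{-4h})$. A flat function of class $G^s$ has size $\exp(-cR^{-1/(s-1)})$ at that distance. It beats the cost exactly when~\eqref{eq:s} holds.

It remains to prove regularity from symmetry in a cusp.

\begin{proposition}[{\bf Regularity from symmetry in a cusp}]\label{prop:cusp}
Assume~\eqref{eq:rate}, and assume~\eqref{eq:neg} for some $0<\kappa<\frac12-h$. Then conclusions (a) and (b) of Theorem~\ref{thm:main} hold.
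\end{proposition}

The localization in~\cite{CIV} uses a fixed annulus on which the solution is regular. A cusp contains no such annulus, and on its boundary we have only polynomial bounds. We use a barrier which shields the interior from all polynomially large boundary data. Comparison arguments then give a subcritical bound for the vorticity in a cusp. Since the cusp closes up at $t=0$, one more step is needed. This is Lemma~\ref{lem:closure}, a regularity criterion at a single time which uses no symmetry.

\subsection{Prior results}

Ingimarson, Kukavica, and Xu~\cite{IKX} replaced the analyticity assumption of~\cite{CIV} by rotation invariance of $\curl f$, that is, by $g=0$. Proposition~\ref{prop:spread} may be viewed as a quantitative counterpart of their result.

Unique continuation for the Stokes system goes back to Fabre and Lebeau~\cite{FL}; see~\cite{ILY} for Carleman estimates for the linearized equations. Carleman inequalities with explicit constants were applied to Navier-Stokes singularities by Tao~\cite{Tao}, and with a force by Barker and Popkin~\cite{BP}. The convexified weight and the commutator method below are classical, as is the pairing of a parabolic inequality for the vorticity with an elliptic one for the velocity.

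For exactly axisymmetric solutions on $\RR^3$, regularity under~\eqref{eq:inflow} is due to Zhang~\cite{Z1}. Proposition~\ref{prop:cusp} is a localized and perturbed form of that theorem. The idea of treating $\PP(w\cdot\nabla w)$ as a force is from~\cite[Section~2.3]{CIV}. Zhang~\cite{Z2} has also excluded certain asymptotically self-similar profiles without assuming exact symmetry. The best criterion known to us in terms of a modulus of continuity of $\Gamma$ is that of Li, Liu, and Zhang~\cite{LLZ}. Finally, as reported in~\cite[Section~1.4]{LR}, Alp\"oge and Buckmaster have announced an unforced Type~I singularity, which arises from a different, discretely self-similar, mechanism.

\subsection{Organization of the paper}

Section~\ref{sec:red} proves Proposition~\ref{prop:spread} and Theorem~\ref{thm:soft}, and reduces Theorem~\ref{thm:main} to Proposition~\ref{prop:cusp}. That proposition is proved in Sections~\ref{sec:aux}--\ref{sec:closure}. Appendix~\ref{app} discusses the two constructions. No proof in Sections~\ref{sec:red}--\ref{sec:closure} depends on them.

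\section{Reduction to the axisymmetric problem}\label{sec:red}

\subsection{Interior bounds}

For every $k\ge0$, assumption~\eqref{eq:rate} implies
\begin{equation}\label{eq:der}
|\nabla^ku|\le C_kM^{k+1}\quad\text{on }B(3/4)\times(-1/2,0).
\end{equation}
Indeed, rescaling a backward parabolic cylinder of radius $1/(8M(t))$ to unit size gives a bounded solution whose force has bounded derivatives. Serrin's interior estimates~\cite{Serrin} then apply.

We recall why their constants depend only on these bounds. For a cutoff $\chi$, subtract from $u$ the solution of the Stokes system on $\RR^3$ with zero data and right side $\chi f-\div(\chi u\otimes u)$. In the H\"older scale this solution gains any fraction of a derivative less than one over $u$. Where $\chi=1$, the remainder is bounded and divergence free, and its curl is caloric. Its spatial derivatives are therefore locally bounded. Iteration gives~\eqref{eq:der}.

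The bounds~\eqref{eq:der} pass to $\mathscr R_\vartheta u$, $v$, and $w$. Let $U$ be $w$ or $u-\mathscr R_\vartheta u$, and let $B\subset B(3/4)$ be a ball whose radius is at least a fixed power of $\tau$. The embedding $H^5\subset C^3$ and interpolation between $L^2$ and $H^{10}$ give, for small $\tau$,
\begin{equation}\label{eq:interp}
\|U(\cdot,t)\|_{C^3(B)}^2\le\tau^{-C}\|U(\cdot,t)\|_{L^2(B)}.
\end{equation}

\subsection{A Carleman inequality}

We need one weight which works for both the heat operator and the Laplacian, with explicit dependence on the ratio of the radii.

\begin{lemma}\label{lem:carleman}
There are absolute constants $c_0,C_0>0$ with the following property. Let $0<\gamma\le1$, $N\ge1$, and $\mathcal O=\{y\in\RR^3\colon e^{-1/\gamma}<|y|<1\}$. Let $\chi$ be smooth on an open interval $I$, with
\begin{equation}\label{eq:N}
N^2+N|\chi'|+|\chi''|\le c_0\gamma N^3 .
\end{equation}
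Set $\phi_0(\varrho)=N(\varrho^{-\gamma}-1)/\gamma$ and $\phi(y,\sigma)=\phi_0(|y|)-\chi(\sigma)$. Then for $\iota\in\{0,1\}$ and $\zeta\in C_c^\infty(\mathcal O\times I)$,
\[
\gamma N\iint e^{2\phi}\bigl(|\nabla\zeta|^2+N^2\zeta^2\bigr)\le C_0\iint e^{2\phi}|(\iota\p_\sigma-\Delta)\zeta|^2 .
\]
\end{lemma}

\begin{proof}
Let $V=e^\phi\zeta$. Then $e^\phi(\Delta-\iota\p_\sigma)\zeta=\mathcal SV-\mathcal AV$, where
\[
\mathcal S=\Delta+|\nabla\phi|^2-\iota\chi',\qquad\mathcal A=2\nabla\phi\cdot\nabla+\Delta\phi+\iota\p_\sigma .
\]
Integration by parts gives
\[
-2\langle\mathcal SV,\mathcal AV\rangle=\iint4\nabla^2\phi(\nabla V,\nabla V)+\bigl(4\nabla^2\phi(\nabla\phi,\nabla\phi)-\Delta^2\phi-\iota\chi''\bigr)V^2 .
\]
Put $\mu=N|y|^{-\gamma-2}$. The Hessian of $\phi$ has the radial eigenvalue $(1+\gamma)\mu$ and the tangential eigenvalue $-\mu$. Hence the two Hessian terms together are at least
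\[
(4+2\gamma)\mu\bigl(|\nabla\phi|^2V^2-|\nabla V|^2\bigr)+2\gamma\mu\bigl(|\nabla\phi|^2V^2+|\nabla V|^2\bigr).
\]
For the first group we use the identity
\[
\iint\mu\bigl(|\nabla\phi|^2V^2-|\nabla V|^2\bigr)=\langle\mathcal SV,\mu V\rangle-\iint\bigl(\tfrac12\Delta\mu-\iota\mu\chi'\bigr)V^2,
\]
together with $\|\mathcal SV\|^2+(4+2\gamma)\langle\mathcal SV,\mu V\rangle\ge-9\|\mu V\|^2$. We obtain
\[
\|\mathcal SV-\mathcal AV\|^2\ge2\gamma\iint\mu\bigl(|\nabla\phi|^2V^2+|\nabla V|^2\bigr)-\iint\mathcal EV^2,
\]
where $\mathcal E=9\mu^2+3|\Delta\mu|+6\mu|\chi'|+|\Delta^2\phi|+|\chi''|$.

On $\mathcal O$ we have $1\le|y|^{-\gamma}\le e$. Therefore
\[
\mathcal E\le C\bigl(N^2+N|\chi'|+|\chi''|\bigr)|y|^{-4},\qquad\mu|\nabla\phi|^2\ge N^3|y|^{-4},
\]
with $C$ absolute. If $c_0$ is small, \eqref{eq:N} gives $\mathcal E\le\gamma\mu|\nabla\phi|^2$. The lemma follows, since $\mu\ge N$, $|\nabla\phi|\ge N$, and $e^\phi|\nabla\zeta|\le|\nabla V|+|\nabla\phi||V|$.
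\end{proof}

\subsection{Symmetry in a cusp, and the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Fix $b$ with $1+2h-2\kappa<b<\beta$. Let $t_0=-\tau_0$ be close to zero, and set
\[
M_0=M(t_0),\quad R=(\tau_0/2)^\kappa,\quad\rho=(\tau_0/2)^A,\quad T=\frac{\tau_0}{2R^2},\quad\gamma=\frac1{\log(2R/\rho)},\quad N=\tau_0^{-b}.
\]
Note that $1/\gamma\le C|\log\tau_0|$. All constants below are independent of $t_0$ and of the angle $\vartheta$.

\emph{Step 1: the system for the asymmetry.}
The field $u'=\mathscr R_\vartheta u$ solves~\eqref{eq:ns} with force $\mathscr R_\vartheta f$. Let $\omega'=\curl u'$, $U=u-u'$, and $\zeta=\curl U$. Then $U=w-\mathscr R_\vartheta w$, and
\begin{align*}
(\p_t-\Delta)\zeta&=-u\cdot\nabla\zeta-U\cdot\nabla\omega'+\omega\cdot\nabla U+\zeta\cdot\nabla u'+g-\mathscr R_\vartheta g,\\
-\Delta U&=\curl\zeta .
\end{align*}
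For $|y|<1$ and $|\sigma|<T$, define $W(y,\sigma)=(\zeta,M_0U)(Ry,t_0+R^2\sigma)$. The corresponding times satisfy $\tau_0/2<\tau<3\tau_0/2$. Let $L$ act as $\p_\sigma-\Delta_y$ on the first three components of $W$, and as $-\Delta_y$ on the last three. With $K=M_0R$, the bounds~\eqref{eq:der} and~\eqref{eq:g} give
\begin{equation}\label{eq:W}
|LW|\le C\bigl(K|\nabla W|+K^2|W|\bigr)+C\exp(-c\tau_0^{-\beta}).
\end{equation}
By~\eqref{eq:core} and~\eqref{eq:interp},
\begin{equation}\label{eq:Wcore}
|W|+|\nabla W|\le\exp(-c\tau_0^{-\beta})\qquad\text{for }|y|\le\rho/R .
\end{equation}
Elsewhere $|W|+|\nabla W|\le\tau_0^{-C}$.

\emph{Step 2: the Carleman estimate.}
We take $I=(-T,T)$ and $\chi(\sigma)=8N\sigma^2/(\gamma T^2)$. By the choice of $b$,
\[
K^2+T^{-1}\le C\tau_0^{-(1+2h-2\kappa)}=o(\gamma^2N)\qquad\text{as }\tau_0\to0 .
\]
Thus~\eqref{eq:N} holds for small $\tau_0$.

Let $\eta\in C_c^\infty(\mathcal O\times I)$ equal one for $\rho/R\le|y|\le3/4$ and $|\sigma|\le T/2$. We choose it with $0\le\eta\le1$ and with first and second derivatives bounded by $\tau_0^{-C}$. Apply Lemma~\ref{lem:carleman} to each component of $\eta W$. Since $K^2=o(\gamma N)$, the terms $K|\nabla(\eta W)|+K^2|\eta W|$ which come from~\eqref{eq:W} are absorbed by the left side. Three errors remain.
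\begin{itemize}[leftmargin=2em]
\item The force and the inner cutoff contribute at most $1$. This follows from~\eqref{eq:W} and~\eqref{eq:Wcore}, because $\phi\le2N/\gamma=o(\tau_0^{-\beta})$.
\item The outer cutoff acts where $|y|\ge3/4$. There $\phi\le\phi_0(3/4)$.
\item The time cutoff acts where $|\sigma|\ge T/2$. There $\chi\ge2N/\gamma$, so $\phi\le0$.
\end{itemize}
Consequently
\[
\iint e^{2\phi}|\eta W|^2\le\tau_0^{-C}e^{2\phi_0(3/4)} .
\]

\emph{Step 3: conclusion.}
For $|y|\le1/2$ and $|\sigma|\le\sqrt\gamma\,T/10$ we have
\[
\phi-\phi_0(3/4)\ge N\log\tfrac32-\tfrac8{100}N\ge\tfrac14N .
\]
Together with~\eqref{eq:Wcore}, this bounds the integral of $|W|^2$ over that set by $\tau_0^{-C}e^{-N/2}$. The average of $U$ over $\vartheta$ is $w$. Moreover, $\tau^\kappa/4\le R/2$ at the times in question. Hence~\eqref{eq:interp} and the Cauchy-Schwarz inequality give
\[
\int_{|t-t_0|\le\sqrt\gamma\,\tau_0/20}\|w(\cdot,t)\|^2_{C^3(B(\tau^\kappa/4))}\,dt\le\tau_0^{-C}\exp\bigl(-\tfrac14\tau_0^{-b}\bigr).
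\]
The interval $2^{-j-1}\le\tau\le2^{-j}$ is covered by $O(j)$ such windows. Summing over $j$ proves~\eqref{eq:neg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Proposition~\ref{prop:cusp}]
By increasing them, we may assume that $s>1$ and that $A$ is an integer. We first show that $g$ vanishes to infinite order at $(0,0)$. Subtracting from~\eqref{eq:ns} its angular mean and taking the curl, we find
\[
g=\curl\bigl((\p_t-\Delta)w+(I-\PP)\div(u\otimes u-v\otimes v)\bigr).
\]
Here $|u\otimes u-v\otimes v|\le CM|w|$. Let $\psi$ be a test field supported in the rotation invariant open set $\{|x|<\tau^A,\ 1<\tau<2\}$. Moving all derivatives onto $\psi$ and using~\eqref{eq:core}, we obtain
\[
\iint g(\lambda^Ax,\lambda t)\cdot\psi(x,t)\,dx\,dt=O(\lambda^n)\qquad\text{as }\lambda\downarrow0,\text{ for every }n.
\]
Give $x$ the weight $A$ and $t$ the weight $1$. If the Taylor series of $g$ were nonzero, its part of lowest weight would be a nonzero polynomial orthogonal to every such $\psi$. This is impossible.

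Since $g\in G^s$, Taylor's formula now gives
\[
|g(x,t)|\le\inf_{n}C^{n+1}(n!)^{s-1}(|x|+\tau)^n\le C\exp\bigl(-c(|x|+\tau)^{-1/(s-1)}\bigr).
\]
Condition~\eqref{eq:s} says that $(\frac12-h)/(s-1)>4h$. Also, $1+2h-2\kappa$ tends to $4h$ as $\kappa\uparrow\frac12-h$. We may therefore choose $\kappa<\frac12-h$ and $\beta'$ such that
\[
1+2h-2\kappa<\beta'<\min\Bigl\{\beta,\frac\kappa{s-1}\Bigr\}.
\]
Then~\eqref{eq:core} and~\eqref{eq:g} hold with $\beta'$ for small $\tau$. Proposition~\ref{prop:spread} yields~\eqref{eq:neg}, and Proposition~\ref{prop:cusp} completes the proof.
\end{proof}

\subsection{Consequences for the force}

Gevrey regularity was used only to obtain~\eqref{eq:g}. For an arbitrary smooth force, the two propositions give a lower bound on its asymmetry.

\begin{corollary}[{\bf The size of the force}]\label{cor:force}
Assume~\eqref{eq:rate}, and suppose that $w=0$ on $B(c\sqrt\tau)$ for small $\tau$. Suppose either that $\Gamma$ is unbounded in every cusp, or that~\eqref{eq:inflow} holds and $(0,0)$ is not regular. Then $f\notin G^s$ for every $s$ satisfying~\eqref{eq:s}. Moreover, whenever $0<\kappa<\frac12-h$ and $\beta>1+2h-2\kappa$, there are times $t_j=-\tau_j\uparrow0$ with
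\[
\|\curl(f-\PP f)(\cdot,t_j)\|_{L^\infty(B(\tau_j^\kappa))}>\exp(-\tau_j^{-\beta}).
\]
\end{corollary}

\begin{proof}
These are the contrapositives of Theorem~\ref{thm:main}, and of Propositions~\ref{prop:spread} and~\ref{prop:cusp} combined.
\end{proof}

\begin{remark}
If $g=0$, Theorem~\ref{thm:main} holds for every smooth force. If $w$ vanishes on $B(\tau^A)$, then so does $g$. In that case Taylor's formula in $x$ gives~\eqref{eq:g}, and it suffices that $f$ be Gevrey in $x$, uniformly in $t$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
Let $I_n=[-2^{-n},-2^{-n-1}]$ for $n\ge0$. Choose smooth functions $\chi_n\ge0$ on $[-1,0)$, positive on $I_n$ and supported in the union of $I_n$ and its neighbors. For constants $c_n>0$, put
\[
\delta(t)=\sum_nc_n\chi_n(t),\qquad\tilde u=e^{\delta(t)\Delta}u,\qquad\tilde\pi=e^{\delta(t)\Delta}\pi .
\]
Then $\div\tilde u=0$. We define $\tilde f$ by~\eqref{eq:ns}, so that
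\[
\tilde f=e^{\delta\Delta}\bigl(\p_tu+(\delta'-1)\Delta u+\nabla\pi\bigr)+\tilde u\cdot\nabla\tilde u .
\]
On a compact time interval $\delta$ is bounded below. There $\tilde f$ extends to a bounded holomorphic function of $x$ on a fixed strip, which gives~\eqref{eq:analytic}.

As the at most three constants which affect $I_n$ tend to zero, $(\tilde u,\tilde\pi)$ converges to $(u,\pi)$ in $C^k(I_n;H^k)$ for every $k$. We may thus choose the $c_n$ so that the required estimate holds, and so that $\|\tilde f-f\|_{C^n(\RR^3\times I_n)}\le2^{-n}$. Every derivative of $\tilde f-f$ then tends to zero uniformly as $t\uparrow0$. Hence $\tilde f$ is smooth up to $t=0$.
\end{proof}

\section{Axisymmetric identities and auxiliary results}\label{sec:aux}

From now on we assume the hypotheses of Proposition~\ref{prop:cusp}. If $\kappa'>\kappa$, then $\tau^{\kappa'}=o(\tau^\kappa)$. Thus a bound which holds for $|x|\le c\tau^\kappa$ holds in a cusp. We pass to a smaller cusp finitely many times.

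\subsection{Axisymmetric identities}

The mean $v$ solves~\eqref{eq:ns} with the axisymmetric force $F=\PP f-\PP(w\cdot\nabla w)$. By~\eqref{eq:neg}, the continuous function
\[
m(t)=1+\|F(\cdot,t)\|_{C^2(B(\tau^\kappa/4))}
\]
is integrable up to $t=0$. We set
\[
a=\frac{v_r}r,\qquad S=\frac{v_\theta}r,\qquad\Omega=\frac{\p_zv_r-\p_rv_z}r,\qquad L_k=\p_t+v\cdot\nabla-\Delta-\frac kr\p_r .
\]
The standard axisymmetric equations are
\begin{align}
L_{-2}\Gamma&=rF_\theta,\label{eq:Gamma}\\
L_2S+2aS&=F_\theta/r,\label{eq:S}\\
L_2\Omega&=\p_z(S^2)+(\curl F)_\theta/r,\label{eq:Omega}\\
\bigl(\Delta+\tfrac2r\p_r\bigr)a&=\p_z\Omega .\label{eq:a}
\end{align}
Azimuthal components vanish on the axis, so $|F_\theta|+|(\curl F)_\theta|\le Cmr$ in a cusp. As in~\cite{KNSS}, we may regard $a$, $S$, and $\Omega$ as smooth functions on $\RR^4\times\RR$, with $r$ the radius in $\RR^4$. Then $\Delta+\frac2r\p_r$ is the Laplacian of $\RR^5$. By~\eqref{eq:der},
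\begin{equation}\label{eq:crude}
|S|\le CM^2,\qquad|\Omega|\le CM^3,\qquad|\nabla\Omega|\le CM^4 .
\end{equation}

\subsection{A barrier}

\begin{lemma}\label{lem:barrier}
Let $0<\kappa<\frac12-h$ and $R_1\ge0$, and define
\[
\Psi=e^E,\qquad E=\tau^{-1/2}\bigl(\sqrt{|x|^2+\tau}-R_1-\tau^\kappa\bigr).
\]
Let $\mathcal L=\p_t+b\cdot\nabla-\Delta-\frac kr\p_r$, where $|b|\le C_*M$ and $k$ is a bounded function. For all small $\tau$,
\[
\mathcal L\Psi\ge-1,\qquad\Psi\le1\ \text{ if }|x|\le R_1+\tfrac12\tau^\kappa,\qquad\Psi\ge\exp(\tau^{\kappa-1/2})\ \text{ if }|x|=R_1+2\tau^\kappa .
\]
\end{lemma}

\begin{proof}
The last two claims are immediate, since $\sqrt\tau=o(\tau^\kappa)$. For the first, we compute
\[
\p_tE\ge\frac E{2\tau}+\kappa\tau^{\kappa-3/2}-\frac1{2\tau},\qquad|\nabla E|\le\tau^{-1/2},\qquad|\Delta E|+\frac{|\p_rE|}r\le\frac4\tau .
\]
The drift contributes at most $C_*\tau^{-1-h}=o(\tau^{\kappa-3/2})$. Hence, for small $\tau$,
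\[
\mathcal L\Psi\ge\frac{E+\kappa\tau^{\kappa-1/2}}{2\tau}\,e^E .
\]
If the right side is negative, then $E<-\kappa\tau^{\kappa-1/2}$. It is then at least $-|E|e^{-|E|}/(2\tau)\ge-1$.
\end{proof}

We use the lemma on the domain $D=\{|x|<R_1+2\tau^\kappa,\ t_1<t<0\}$, with $t_1$ close to zero, through the function
\begin{equation}\label{eq:H}
H=\Psi+\Lambda\Bigl(1+\int_{t_1}^tm\Bigr).
\end{equation}
It satisfies $\mathcal LH\ge(\Lambda-1)m$, and it is bounded for $|x|\le R_1+\tau^\kappa/2$. Given a bound of the form $C\tau^{-n}$, we can make $H$ exceed it on the parabolic boundary of $D$, by first choosing $t_1$ close to zero and then $\Lambda$ large. In Section~\ref{sec:sub} we take $R_1=0$, and at each use we choose $\kappa$ so that $D$ lies in a cusp where the earlier bounds hold.

\subsection{Two elliptic estimates}

If $\Delta\psi=\div X$ on a ball $B$ with center $x$ and radius $\varrho$, in dimension three or five, then
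\begin{equation}\label{eq:mean}
\Bigl|\psi(x)-\frac1{|B|}\int_B\psi\Bigr|\le C\varrho\|X\|_{L^\infty(B)} .
\end{equation}
This is Green's formula, whose kernel has a gradient of $L^1$ norm $C\varrho$. Next, for $B\subset\RR^3$ and $0<\eps\le\varrho$,
\begin{equation}\label{eq:log}
|\nabla u(x)|\le C\Bigl(\varrho^{-1}\|u\|_{L^\infty(B)}+\|\omega\|_{L^\infty(B)}\log\frac{2\varrho}\eps+\eps\|\nabla\omega\|_{L^\infty(B)}\Bigr).
\end{equation}
This is the local form of the logarithmic estimate of Beale, Kato, and Majda~\cite{BKM}. It follows from $\Delta u=-\curl\omega$ by splitting the singular integral at distance $\eps$.

\section{Subcritical bounds in a cusp}\label{sec:sub}

We begin with part (a) of Proposition~\ref{prop:cusp}.

\begin{lemma}\label{lem:Gamma}
The circulation $\Gamma$ is bounded in a cusp.
\end{lemma}

\begin{proof}
For large $\Lambda$, equation~\eqref{eq:Gamma} gives $L_{-2}(\pm\Gamma-H)<0$ in $D\cap\{r>0\}$. The functions $\pm\Gamma-H$ are negative on the axis and on the parabolic boundary of $D$. They therefore cannot vanish for a first time. Hence $|\Gamma|\le H$ in $D$.
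\end{proof}

The next lemma converts a bound on the swirl into a bound on the meridional vorticity.

\begin{lemma}\label{lem:Omega}
Suppose that $|S|\le C\tau^{-\nu}$ in a cusp, where $\nu\ge0$ and $\nu\ne1/4$. Then for every $\eps>0$ we have $|\Omega|\le C_\eps\tau^{-\eps}(1+\tau^{1/2-2\nu})$ in a cusp.
\end{lemma}

\begin{proof}
For large $\Lambda$, equation~\eqref{eq:Omega} gives $L_2(\pm\Omega-H)\le\pm\p_z(S^2)$ in $D$. By~\eqref{eq:crude}, $Z=(\pm\Omega-H)_+$ vanishes near the parabolic boundary of $D$. Multiply by $Z^{p-1}$, with $p>2$, and integrate in $x\in\RR^3$. Since $\div v=0$, we obtain
\[
\frac1p\frac d{dt}\int Z^p+(p-1)\int Z^{p-2}|\nabla Z|^2+\frac{4\pi}p\int_{r=0}Z^p\,dz\le(p-1)\int S^2Z^{p-2}|\p_zZ| .
\]
The inequalities of Young and H\"older give $\frac d{dt}\|Z\|_{L^p}^2\le C_p\tau^{-4\nu}$. Thus
\[
\|\Omega(\cdot,t)\|_{L^p(B(\tau^\kappa/2))}\le C_p(1+\tau^{1/2-2\nu}).
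\]
For $|x|\le\tau^\kappa/4$, compare $\Omega(x,t)$ with its average over the ball of radius $\tau^5$ about $x$. The difference is bounded, by~\eqref{eq:crude}. The average is at most $C\tau^{-15/p}$ times the norm above. It remains to take $p$ large.
\end{proof}

\begin{proposition}\label{prop:sub}
Assume also~\eqref{eq:inflow}. Then there are $0<\kappa<\frac12-h$ and times $t_j=-\tau_j\uparrow0$ such that
\[
|\omega(\cdot,t_j)|\le M(t_j)\tau_j^{-\kappa}\quad\text{on }B(\tau_j^\kappa).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a power gain for the swirl.}
Define $q$ on $[0,\infty)$ by
\[
q(0)=0,\qquad q'(\xi)=\frac\xi{1+\xi}\,e^{-\lambda(\xi)},\qquad\lambda(\xi)=\int_0^\xi\Bigl(C_*+1-\frac\sigma4\Bigr)_+d\sigma .
\]
Since $\lambda$ is bounded, $q$ is comparable to $\xi^2/(1+\xi)$, and $\xi q'\le Cq$. Let $\Theta=\tau^\alpha q(\xi)$ with $\xi=r/\sqrt\tau$. By~\eqref{eq:inflow} and $q'\ge0$,
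\[
\tau^{1-\alpha}L_{-2}\Theta\ge-\alpha q+\Bigl(\frac\xi2-C_*+\lambda'+\frac1{1+\xi}\Bigr)q'\ge-\alpha q+\Bigl(1+\frac\xi4\Bigr)q' .
\]
Now $q\le\xi$ and $(1+\xi/4)q'\ge\frac14e^{-\lambda(\infty)}\xi$. We may therefore fix $0<\alpha\le h$ such that $L_{-2}\Theta\ge0$. In $D$ we have
\[
cr^2\le\Theta\le\tau^{\alpha-1}r^2 .
\]

With the bounded function $k=-2+2\xi q'/q$, the product rule gives
\[
L_{-2}(\Theta H)=HL_{-2}\Theta+\Theta L_kH\ge c(\Lambda-1)mr^2 .
\]
For large $\Lambda$ this exceeds $|rF_\theta|$ off the axis. Both $\Gamma$ and $\Theta H$ vanish on the axis. On the parabolic boundary of $D$ we can arrange that $|\Gamma|\le CM^2r^2\le\Theta H$. Hence $\pm\Gamma-\Theta H$ has no positive maximum on $\overline D\cap\{t\le t'\}$, for any $t'<0$. We conclude that
\[
|S|=|\Gamma|/r^2\le C\tau^{\alpha-1}\quad\text{in a cusp}.
\]
Lemma~\ref{lem:Omega}, with $\nu=1-\alpha$ and $\eps=\alpha$, then gives $|\Omega|\le C\tau^{\alpha-3/2}$ in a cusp.

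\emph{Step 2: the compression rate is integrable.}
By~\eqref{eq:inflow}, $a\ge-C_*/(r\sqrt\tau)$. The average of $1/r$ over any ball of radius $\varrho$ in $\RR^5$ is at most $C/\varrho$. We apply~\eqref{eq:mean} to~\eqref{eq:a} with $\varrho=\tau^{(1-\alpha)/2}$. This radius is much smaller than that of any cusp, because $\alpha\le h$. We obtain
\[
a\ge-\frac C{\varrho\sqrt\tau}-C\varrho\,\tau^{\alpha-3/2}\ge-C'\tau^{\alpha/2-1}\quad\text{in a cusp}.
\]

\emph{Step 3: the swirl is bounded.}
Let $\tilde S=S\exp(-2C'\int_{-1}^t\tau^{\alpha/2-1})$. The exponential factor is bounded above and below. By~\eqref{eq:S} and Step~2,
\[
|L_2\tilde S+\tilde a\tilde S|\le Cm\qquad\text{with }\tilde a\ge0 .
\]
We compare $\pm\tilde S$ with $H$ in $\RR^5$, where both functions are smooth across the axis. At a first point of contact we would have $\pm\tilde S=H>0$, and hence
\[
0\le L_2(\pm\tilde S-H)\le Cm-(\Lambda-1)m .
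\]
This fails for large $\Lambda$. So $|S|\le C$ in a cusp. A second use of Lemma~\ref{lem:Omega} gives $|\Omega|\le C\tau^{-1/2}$ in a cusp.

\emph{Step 4: the full vorticity.}
We have $\curl v=r\Omega e_\theta+\curl(v_\theta e_\theta)$. The field $v_\theta e_\theta$ is the odd part of $v$ under reflection in a plane through the axis, so it obeys~\eqref{eq:der}. By Step~3 it is bounded in a cusp. Interpolation between this bound and the bound on its derivatives of order $n$ gives
\[
|\curl v|\le C_nM^{1+1/n}\quad\text{on }B(\tau^\kappa),
\]
for small $\tau$ and some $\kappa<\frac12-h$ which does not depend on $n$. We take this $\kappa$ larger than the exponent in~\eqref{eq:neg}. Since $1/\tau$ is not integrable, there are times $t_j\uparrow0$ at which $|\curl w|\le\tau^{-1/2}$ on $B(\tau^\kappa)$. Finally, $M^{1/n}=o(\tau^{-\kappa})$ for $n>1/\kappa$. The claim follows for all large $j$.
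\end{proof}

\section{The local regularity criterion}\label{sec:closure}

The last lemma uses no symmetry.

\begin{lemma}[{\bf A criterion at a single time}]\label{lem:closure}
Assume~\eqref{eq:rate}, and let $0<\kappa<\frac12-h$. There is $\tau_*>0$ with the following property. If $t_0=-\tau_0$ with $0<\tau_0<\tau_*$, if $R_0=\tau_0^\kappa$, and if
\[
|\omega(\cdot,t_0)|\le M(t_0)/R_0\quad\text{on }B(R_0),
\]
then $(0,0)$ is a regular point.
\end{lemma}

\begin{proof}
Let $\mathcal L=\p_t+u\cdot\nabla-\Delta$, so that $\mathcal L\omega=\omega\cdot\nabla u+\curl f$. By~\eqref{eq:der} there is $C_1\ge1$ with $|\omega|\le C_1M^2$.

\emph{Step 1: an integrable bound on a fixed ball.}
For $t\ge t_0$ define
\[
d(x,t)=R_0-\frac{|x|^2}{R_0}-\int_{t_0}^tM|\log\tau|^2,\qquad\mathcal B=\frac{2C_1M}d\quad\text{on }\{d>0\}.
\]
Since $\kappa<\frac12-h$, the integral is at most $R_0/4$ when $\tau_*$ is small. On $B(R_0)$ we have $|\nabla d|\le2$, $\Delta d=-6/R_0$, and $d\le\min\{R_0,2(R_0-|x|)\}$.

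We claim that $|\omega|<\mathcal B$ on $\{d>0\}$. This holds at $t=t_0$, and also wherever $d<2/M$. If the claim fails, there is therefore a first time $t$ and a point $x$ at which $|\omega|=\mathcal B$, and there $d\ge2/M$.

Let $d$ now denote its value at this point. On the ball of radius $d/4$ about $x$ we have $|\omega(\cdot,t)|\le4C_1M/d$. Using~\eqref{eq:log} with $\varrho=d/4$ and $\eps=1/(dM^2)\le\varrho$, and using~\eqref{eq:der}, we find
\[
|\nabla u(x,t)|\le CM|\log\tau|/d .
\]
On the other hand, $M$ is increasing and $1/R_0\le1/d\le M/2$. Hence at $(x,t)$
\[
\frac{\mathcal L\mathcal B}{\mathcal B}=\frac{M'}M+\frac{M|\log\tau|^2-u\cdot\nabla d+\Delta d}d-\frac{2|\nabla d|^2}{d^2}\ge\frac Md\bigl(|\log\tau|^2-C\bigr).
\]
Let $e=\omega(x,t)/|\omega(x,t)|$. The function $e\cdot\omega-\mathcal B$ reaches zero for the first time at $(x,t)$, so
\[
0\le\mathcal L(e\cdot\omega-\mathcal B)\le\frac{M\mathcal B}d\bigl(C|\log\tau|+C-|\log\tau|^2\bigr).
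\]
Here the force was absorbed using $M\mathcal B/d\ge1$. The constants do not depend on $t_0$, so this is a contradiction for small $\tau_*$. The claim follows. In particular,
\[
|\omega|\le4C_1M/R_0\quad\text{on }B(R_0/2)\times(t_0,0).
\]

\emph{Step 2: boundedness.}
From now on constants may depend on $R_0$. By Step~1 and~\eqref{eq:log}, with $\varrho=R_0/8$ and $\eps=M^{-2}$, for small $\tau$ we have
\[
|\nabla u|\le G(t):=CM|\log\tau|\quad\text{on }B(3R_0/8).
\]
The function $G$ is integrable because $h<1/2$.

Let $\tilde\omega=\omega\exp(-\int_{t_1}^tG)$. Take $D$ and $H$ as in~\eqref{eq:H}, with $R_1=R_0/4$ and $m=1$, and with $t_1$ so close to zero that $D$ lies over $B(3R_0/8)$. We may assume $|\tilde\omega|<H$ on the parabolic boundary of $D$. At a first point where $|\tilde\omega|=H$, and with $e=\tilde\omega/|\tilde\omega|$ at that point, we would have
\[
0\le\mathcal L(e\cdot\tilde\omega-H)\le(|\nabla u|-G)H+|\curl f|-(\Lambda-1).
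\]
This fails for large $\Lambda$. Thus $\omega$ is bounded on $B(R_0/4)\times(t_1,0)$. Finally, we apply~\eqref{eq:mean} to $\Delta u=-\curl\omega$. Since $u\in L^\infty_tL^2_x$, the velocity is bounded on $B(R_0/8)\times(t_1,0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cusp}]
Part (a) is Lemma~\ref{lem:Gamma}. For part (b), apply Lemma~\ref{lem:closure} at a sufficiently late time $t_j$ from Proposition~\ref{prop:sub}.
\end{proof}

\appendix
\section{What the results give for the known constructions}\label{app}

We have not verified the constructions of~\cite{OAI,LR}, and this appendix is conditional on them. The two Gevrey bounds below also assume that the oscillatory corrections do not exceed the background in size, so that~\eqref{eq:rate} holds. In~\cite{OAI} the leading waves are of order $\tau^{-1/2-h/2}$; see the account in~\cite[Section~1]{Z2}. A logarithmic loss would be harmless, since $h$ may be increased slightly.

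\subsection{The OpenAI construction}

According to~\cite[Appendix~A]{CIV}, this solution has $0<h<1/100$, and $w=0$ on $B(c\sqrt\tau)$. At points of the core with $r$ comparable to $\sqrt\tau$, its swirl velocity is comparable to $\tau^{-1/2-h}$. Thus $\Gamma$ is unbounded in every cusp. By Corollary~\ref{cor:force}, any solution with these properties can have a force in $G^s$ only if
\[
s\ge\frac34+\frac1{8h}>13 .
\]

Now apply Theorem~\ref{thm:soft} to this solution, with $\eps(t)\le1$. The perturbation is bounded in $C^2$, so it preserves the singularity and the anisotropic bounds of~\cite{CIV} on the mean. The new solution satisfies every hypothesis of~\cite[Theorem~1.1]{CIV} except exact symmetry on the core. Its asymmetry there is $O(\eps(t))$, and $\eps(t)$ may tend to zero as fast as we wish.

\subsection{The construction of Lei and Ren}

In~\cite[Theorems~1.2 and~1.3]{LR} the rate is $\tau^{-(1+\delta)/2}$ with $0<\delta<1/200$, so $h=\delta/2$. The pulses are placed in an annulus around an axisymmetric core, in which the circulation is of order $\tau^{-h}$. Corollary~\ref{cor:force} shows that the Gevrey order of the force satisfies
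\[
s\ge\frac34+\frac1{4\delta}>50 .
\]
The same bound applies to every modification of the pulses which keeps the rate and the core.

\end{document}
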